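\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The asymptotic Voronoi formula for $GL_m(\mathbb Z)$]
{A short proof of the asymptotic expansion in Voronoi's summation formula for $GL_m(\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Voronoi formula for a full-level cusp form on $GL_m(\mathbb Z)$ contains an integral transform, which Ren and Ye expanded asymptotically. A short proof of this expansion is given, with an error term uniform in the test function. On one vertical line the quotient of gamma factors equals a polynomial times a single gamma function and an elementary factor, up to an integrable remainder. The whole expansion then comes from differentiating $u^{-h}e^{-u}$. Rapid decay and resonance of smooth sums of Fourier coefficients follow as an application.
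\end{abstract}

\maketitle

\section{Introduction}

Voronoi's formula exchanges a weighted sum of Fourier coefficients for a dual sum, whose weight is an integral transform of the original one. For $GL_m(\mathbb Z)$ with $m\ge3$ it is due to Miller and Schmid \cite{MS1,MS2}; see also Goldfeld and Li \cite{GL}. Let $f$ be a cusp form of full level on this group. Denote its Fourier coefficients by $A_f(n_1,\dots,n_{m-1})$ and its Langlands parameters by $\mu_f(j)$, so that
\begin{equation}\label{sumzero}
\mu_f(1)+\dots+\mu_f(m)=0.
\end{equation}
Put
\[
F(s)=\pi^{-ms/2}\prod_{j=1}^m\Gamma\Big(\frac{s-\mu_f(j)}2\Big),\qquad
\tilde F(s)=\pi^{-ms/2}\prod_{j=1}^m\Gamma\Big(\frac{s-\overline\mu_f(j)}2\Big).
\]
The transform of $\psi\in C_c^\infty(\mathbb R^+)$ is
\begin{equation}\label{Psi}
\Psi(x)=\frac1{2\pi i}\int_{(-\sigma)}\tilde\psi(s)x^s\frac{\tilde F(1-s)}{F(s)}\,ds,
\qquad \tilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy.
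\end{equation}
Here $(c)$ is the line of real part $c$, directed upwards, and $(-\sigma)$ lies to the left of all poles of $\tilde F(1-s)$. Every such line gives the same value, because in vertical strips $\tilde\psi$ decays rapidly and the gamma quotient grows at most polynomially. If $\tilde\Psi$ is the transform attached to the dual form $\tilde f$, the untwisted Voronoi formula reads
\begin{equation}\label{Vor}
\sum_{n\ne0}A_f(n,1,\dots,1)\psi(|n|)=\sum_{n\ge1}\frac{B(n)}n\tilde\Psi(n),
\end{equation}
where $B(n)=A_f(1,\dots,1,n)+A_f(1,\dots,1,-n)$.

To use \eqref{Vor} one must know how $\Psi$ oscillates. In degree three, expansions were given by Ivi\'c \cite{Iv}, Li \cite{Li} and Blomer \cite{Bl}. For general $m$ they were proved by Ren and Ye \cite{RY} and by Ernvall-Hyt\"onen, J\"a\"asaari and Vesalainen \cite{EJV}, in both cases through residue series and $J$-Bessel functions. Qi \cite{Qi} gave proofs by stationary phase and by differential equations, and a shorter argument, modelled on \cite{Bl}, in an appendix. The idea of comparing a product of gamma functions with a single one is classical. Miller \cite[\S4]{Mi} applied it to Voronoi transforms, following Chandrasekharan and Narasimhan \cite{CN}, and Kaczorowski and Perelli \cite{KP} use it for the Selberg class. We start from the same comparison, but arrange it so that only one integral, on one straight line, has to be evaluated. The result is Theorem 1.1 of \cite{RY} in the following form.

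Throughout, $e(x)=e^{2\pi ix}$ and all powers are principal.

\begin{theorem}\label{T1}
Let $m\ge3$ and $r\ge0$ be integers. Let $\psi(y)=\phi(y/X)$, where $X>0$ and $\phi$ is smooth and supported in $[a,b]\subset(0,\infty)$. If $x>0$ and $xX\gg1$, then
\begin{align}
\Psi(x)={}&x\sum_{k=0}^rc_k\int_0^\infty(xy)^{1/(2m)-1/2-k/m}\psi(y)
\sum_\pm(\pm i)^{k+(m-1)/2}e\big(\pm m(xy)^{1/m}\big)\,dy\notag\\
&+O\big(\|\phi\|_1(xX)^{1/2-r/m-1/(2m)}\big).\label{main}
\end{align}
Each $c_k$ depends only on $m$ and the $\mu_f(j)$, and $c_0=1/\sqrt m$. The implied constant depends only on $m$, the $\mu_f(j)$, $r$, $a$, $b$ and the lower bound for $xX$.
\end{theorem}

In \cite{RY} it is assumed that $r>m/2$, and the error is $O((xX)^{1/2-r/m+\varepsilon})$ with a constant that may depend on $\phi$. The sharper uniform error term also appears in \cite{EJV}. Uniformity is what allows $\phi$ to oscillate in applications.

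The value printed in \cite{RY} is $c_0=-1/\sqrt m$. The discrepancy arises in (2.1) there: the substitution $s\mapsto1-2s$ reverses the line of integration, so the factor $i$ should be $-i$. The positive sign agrees with \cite{Qi}. For fixed $\phi$, integration by parts shows that the term $k=0$ is $O_{\phi,A}((xX)^{-A})$ for every $A$. Hence Theorem \ref{T1} also implies the statement of \cite{RY} exactly as printed.

The principal application in \cite{RY} concerns the sums
\[
S_\pm=\sum_{n\ne0}A_f(n,1,\dots,1)e(\pm\alpha|n|^\beta)\phi\Big(\frac{|n|}X\Big).
\]
Write $\tilde c_k$ for the constants of Theorem \ref{T1} attached to $\tilde f$.

\begin{theorem}\label{T2}
Fix $\beta\ge0$, $\kappa>1$ and a smooth function $\phi$ supported in $[1,2]$. For $X>1$ and $\alpha\ge0$ put
\[
n_1=\kappa\max\{1,2^{m\beta-1}\}(\alpha\beta)^mX^{m\beta-1}.
\]
The following estimates are uniform in $\alpha$ and $X$.

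{\rm(i)} If $n_1\le1$, then $S_\pm\ll_M X^{-M}$ for every $M>0$.

{\rm(ii)} If $n_1>1$, then $S_\pm\ll(\alpha X^\beta)^{m/2}$ when $\beta\ne1/m$, and $S_\pm\ll(\alpha X^\beta)^{(m+1)/2}$ when $\beta=1/m$.

{\rm(iii)} Let $\beta=1/m$ and $(\alpha/m)^m>1/2$, and define the integer $n_\alpha$ by $(\alpha/m)^m-n_\alpha\in(-1/2,1/2]$. Fix $r>m/2$ and $0<\varepsilon<1/m$. If $X>\alpha^{m(m-1)/(1-m\varepsilon)}$, then
\begin{align*}
S_\pm={}&mXB(n_\alpha)\sum_{k=0}^r\tilde c_k(\mp i)^{k+(m-1)/2}(n_\alpha X)^{1/(2m)-1/2-k/m}\\
&\times\int_0^\infty t^{(m-1)/2-k}\phi(t^m)e\big(\pm(\alpha-mn_\alpha^{1/m})X^{1/m}t\big)dt
+O\big(X^{1/2-r/m-1/(2m)}\big).
\end{align*}
\end{theorem}

When $\alpha=mq^{1/m}$ for a positive integer $q$, the last integral does not oscillate, and (iii) gives the resonance term of size $|B(q)|X^{1/2+1/(2m)}$ for fixed $q$.

The threshold in \cite{RY} has $2\max\{1,2^{\beta-1/m}\}$ in place of $\kappa\max\{1,2^{m\beta-1}\}$. This amounts to an admissible choice of $\kappa$ when $\beta<1/m+1/(m-1)$. For larger $\beta$ it does not exclude a stationary point in the term $n=1$ of the dual sum, which is why we have changed it.

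Sections 2 and 3 contain the whole proof of Theorem \ref{T1}. It relies only on Stirling's series and the Mellin inversion of Euler's integral. Theorem \ref{T2} is deduced in Section 4.

\section{Stirling's formula for the gamma quotient}

Put
\[
G(w)=\frac1m\,\frac{\tilde F(w/m)}{F(1-w/m)},\qquad
E(w)=\sum_\pm(\mp2\pi im)^{-w}=(2\pi m)^{-w}\,2\cos\frac{\pi w}2 .
\]

\begin{lemma}\label{L}
Let $N\ge0$ be an integer and $h=N+(m-1)/2$. There is a polynomial $P$ of degree $N$, with leading coefficient $C=(2\pi m)^{(m-1)/2}/\sqrt m$, such that in every vertical strip
\begin{equation}\label{GP}
G(w)=\big(P(w)+O(|w|^{-1})\big)\Gamma(w-h)E(w)\qquad\text{as }|\Im w|\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{Mi}, write $U\approx V$ if $U/V$ has an asymptotic expansion $1+\gamma_1w^{-1}+\gamma_2w^{-2}+\cdots$, the same at both ends of every vertical strip. This relation respects products and quotients. Stirling's series \cite[(5.11.8)]{DLMF} gives
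\[
\Gamma(v+c)\approx\sqrt{2\pi}\,v^{v+c-1/2}e^{-v}
\]
whenever $c\in\mathbb C$ is fixed and $v$ is a fixed nonzero real multiple of $w$. Taking $v=w/(2m)$ and using \eqref{sumzero}, we find
\[
G(w)=\frac{\pi^{m/2-w}}m\prod_{j=1}^m
\frac{\Gamma\big(v-\overline\mu_f(j)/2\big)}{\Gamma\big(-v+(1-\mu_f(j))/2\big)}
\approx\frac{\pi^{m/2-w}}m\,v^{(w-m)/2}(-v)^{w/2}e^{-w}.
\]
For $\pm\Im w>0$ we have $(-v)^{w/2}=v^{w/2}e^{\mp\pi iw/2}$, and the last factor equals $2\cos(\pi w/2)$ up to an exponentially small relative error. Thus
\[
G(w)\approx\frac{(2\pi m)^{m/2}}m\,w^{w-m/2}e^{-w}E(w),
\qquad
\Gamma(w-h)\approx\sqrt{2\pi}\,w^{w-m/2-N}e^{-w}.
\]
Dividing gives $G(w)/(\Gamma(w-h)E(w))\approx Cw^N$. Let $P$ be the polynomial part of this expansion.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Take $N>r$ so large that $\tilde F(w/m)$ has no pole in $\Re w\ge\tau$, where $\tau=h+1/4$. The substitution $s=1-w/m$ in \eqref{Psi} gives
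\[
\Psi(x)=\frac1{2\pi i}\int_{(\tau)}G(w)W(w)\,dw,\qquad
W(w)=x\int_0^\infty\psi(y)(xy)^{-w/m}dy.
\]
On this line $W(w)\ll\|\phi\|_1(xX)^{1-\tau/m}$ trivially. Moreover $|\Gamma(1/4+it)|\ll(1+|t|)^{-1/4}e^{-\pi|t|/2}$, so
\begin{equation}\label{bd}
\Gamma(w-h)z^{-w}\ll|z|^{-\tau}|w|^{-1/4}\qquad(\Re w=\tau,\ \Re z\ge0,\ z\ne0).
\end{equation}
By \eqref{GP} and \eqref{bd}, the continuous function $G(w)-P(w)\Gamma(w-h)E(w)$ is $O(|w|^{-5/4})$ on the line, hence integrable. Therefore
\begin{equation}\label{red}
\Psi(x)=\sum_\pm I(\mp2\pi im)+O\big(\|\phi\|_1(xX)^{1-\tau/m}\big),
\end{equation}
where
\[
I(z)=\frac1{2\pi i}\int_{(\tau)}P(w)\Gamma(w-h)z^{-w}W(w)\,dw.
\]

We evaluate $I(z)$ exactly. Since $\tau>h$, Mellin inversion of Euler's integral (the Cahen--Mellin formula) gives
\[
\frac1{2\pi i}\int_{(\tau)}\Gamma(w-h)u^{-w}dw=u^{-h}e^{-u}\qquad(\Re u>0).
\]
The integrand decays exponentially, locally uniformly in $u$, so we may differentiate and integrate under the integral sign. The operator $D=-u\,d/du$ multiplies $u^{-w}$ by $w$, and it multiplies $u^{-\nu}e^{-u}$ by $u+\nu$. Applying $P(D)$ therefore yields
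\begin{equation}\label{PD}
\frac1{2\pi i}\int_{(\tau)}P(w)\Gamma(w-h)u^{-w}dw=P(D)\big(u^{-h}e^{-u}\big)
=e^{-u}\sum_{k=0}^Nd_ku^{-(m-1)/2-k}
\end{equation}
with constants $d_k$, where $d_0=C$. For $\Re z>0$ put $u=z(xy)^{1/m}$, multiply by $x\psi(y)$ and integrate over $y$:
\[
I(z)=x\sum_{k=0}^Nd_kz^{-(m-1)/2-k}\int_0^\infty(xy)^{1/(2m)-1/2-k/m}\psi(y)\exp\big(-z(xy)^{1/m}\big)dy.
\]
Both sides are continuous in $\Re z\ge0$, $z\ne0$. For the left side this follows by dominated convergence from \eqref{bd} and the rapid decay of $W$. So the identity holds at $z=\mp2\pi im$, and $\sum_\pm I(\mp2\pi im)$ is precisely the sum in \eqref{main}, extended to $k\le N$, with
\[
c_k=(2\pi m)^{-(m-1)/2-k}d_k,\qquad c_0=1/\sqrt m .
\]
A term with $k\ge r+1$ is trivially $O(\|\phi\|_1(xX)^{1/2-r/m-1/(2m)})$. So is the error in \eqref{red}, because $1-\tau/m=1/2-(N-1/4)/m$ and $N\ge r+1$. This proves \eqref{main}.

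Finally, the $c_k$ do not depend on $N$, and hence not on $r$. Indeed, by \eqref{GP}, raising $N$ by one replaces $P(w)$ by $(w-h-1)P(w)$ plus a constant. Since $(D-h-1)(u^{-h-1}e^{-u})=u^{-h}e^{-u}$, this only appends a term $k=N+1$ to \eqref{PD}. \qed

\section{Proof of Theorem \ref{T2}}

This deduction follows \cite[\S5]{RY}. We treat $S_+$; the argument for $S_-$ is symmetric. We use the Rankin--Selberg estimate $\sum_{n\le Y}|B(n)|^2\ll Y$ \cite[Remark 12.1.8]{Go}, which gives $\sum_{n\le Y}|B(n)|\ll Y$.

Put $T=\alpha X^\beta$ and take $r>m/2$. Apply \eqref{Vor} and Theorem \ref{T1} to the weight $\phi(y)e(Ty^\beta)$, whose $L^1$ norm does not depend on $T$. The error terms are summable over $n$, and the substitution $y=Xt^m$ gives
\begin{align}
S_+={}&mX\sum_{k=0}^r\tilde c_k\sum_{n\ge1}B(n)(nX)^{1/(2m)-1/2-k/m}
\sum_{\eta=\pm1}(\eta i)^{k+(m-1)/2}I_k(n,\eta)\notag\\
&+O\big(X^{1/2-r/m-1/(2m)}\big),\label{S}
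\end{align}
where
\[
I_k(n,\eta)=\int_1^{2^{1/m}}t^{(m-1)/2-k}\phi(t^m)e\big(Tt^{m\beta}+\eta m(nX)^{1/m}t\big)dt .
\]

On the range of integration, the derivative of $Tt^{m\beta}$ is at most $m(n_1X/\kappa)^{1/m}$, and its higher derivatives are $O((n_1X)^{1/m})$. For $n\ge n_1$ the phase is therefore $(nX)^{1/m}g(t)$ with $|g'|\gg1$ and $g^{(j)}\ll_j1$ for $j\ge1$. Repeated integration by parts gives $I_k(n,\eta)\ll_A(nX)^{-A}$ for every $A$, so these $n$ contribute $O_M(X^{-M})$ for every $M$. If $n_1\le1$ there are no other terms, and (i) follows on taking $r$ large.

Suppose that $n_1>1$. Then $\beta>0$, $T\gg1$, and
\begin{equation}\label{triv}
X\sum_{n<n_1}|B(n)|(nX)^{1/(2m)-1/2}\ll(n_1X)^{1/2+1/(2m)}\ll T^{(m+1)/2}.
\end{equation}
Always $I_k(n,\eta)\ll1$. If $\beta\ne1/m$, the second derivative of the phase has size $T$, and the second derivative test gives $I_k(n,\eta)\ll T^{-1/2}$. This proves (ii).

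For (iii) take $\kappa=2$, so that $1\le n_\alpha<n_1=2(\alpha/m)^m$. The phase is now $(\alpha+\eta mn^{1/m})X^{1/m}t$. If $n\ne n_\alpha$, then $|(\alpha/m)^m-n|\ge1/2$. Hence, for $n<n_1$ and $(n,\eta)\ne(n_\alpha,-1)$,
\[
|\alpha+\eta mn^{1/m}|X^{1/m}\gg\alpha^{1-m}X^{1/m}>X^\varepsilon,
\]
and so $I_k(n,\eta)\ll_AX^{-A}$ for every $A$. The hypothesis on $X$ implies $T\le X$, so by \eqref{triv} these terms are negligible. The remaining term $(n_\alpha,-1)$ of \eqref{S} is the main term in (iii). \qed

\section{Conclusion and discussion}

The proof of Theorem \ref{T1} is short because the line $\Re(w-h)=1/4$ does three jobs at once. It lies to the right of every pole, the remainder is integrable on it, and the trivial bound for $W$ there is already small enough. The residue series, the recursions for powers of $1/s$ and the Bessel asymptotics of \cite{RY,EJV} are thus not needed, nor is the separation of odd and even $m$ in \cite{RY}.

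The closest earlier argument for general $m$ is the appendix of \cite{Qi}, which builds on \cite{Mi,Bl}. It expands two of the $2^m$ Bessel functions into which the kernel of $\Psi$ splits. Stirling's series is rewritten as a sum of shifted gamma functions, these are inverted on a bent contour, and the remainder is moved to a second contour. To reach Theorem \ref{T1} that way one must also establish the kernel representation and show that the other $2^m-2$ functions are negligible. None of these steps occurs above. Expanding $P$ in rising factorials of $w-h$ would turn Lemma \ref{L} into the familiar sum of shifted gamma functions, so no novelty is claimed for its content. The gain is that a polynomial can be read off directly from Stirling's series and then applied as a differential operator.

No property of $f$ other than \eqref{sumzero} enters Sections 2 and 3. In particular no bound towards the Ramanujan conjecture is used, and \eqref{main} holds for every $m\ge1$ and all complex parameters with sum zero. For $m=1$ one has $\Psi(x)=2x\int_0^\infty\psi(y)\cos(2\pi xy)\,dy$, which confirms the sign of $c_0$.

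\begin{thebibliography}{99}

\bibitem{Bl} V. Blomer, Subconvexity for twisted $L$-functions on $GL(3)$, Amer. J. Math. 134 (2012), 1385--1421.

\bibitem{CN} K. Chandrasekharan and R. Narasimhan, The approximate functional equation for a class of zeta-functions, Math. Ann. 152 (1963), 30--64.

\bibitem{EJV} A.-M. Ernvall-Hyt\"onen, J. J\"a\"asaari and E. V. Vesalainen, Resonances and $\Omega$-results for exponential sums related to Maass forms for $SL(n,\mathbb Z)$, J. Number Theory 153 (2015), 135--157; arXiv:1405.7190.

\bibitem{Go} D. Goldfeld, Automorphic Forms and $L$-Functions for the Group $GL(n,\mathbb R)$, Cambridge Univ. Press, 2006.

\bibitem{GL} D. Goldfeld and X. Li, The Voronoi formula for $GL(n,\mathbb R)$, Int. Math. Res. Not. (2008), Art. ID rnm144.

\bibitem{Iv} A. Ivi\'c, On the ternary additive divisor problem and the sixth moment of the zeta-function, in Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997, 205--243.

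\bibitem{KP} J. Kaczorowski and A. Perelli, Twists and resonance of $L$-functions, II, arXiv:1507.07177.

\bibitem{Li} X. Li, The central value of the Rankin--Selberg $L$-functions, Geom. Funct. Anal. 18 (2009), 1660--1695.

\bibitem{Mi} S. D. Miller, Cancellation in additively twisted sums on $GL(n)$, Amer. J. Math. 128 (2006), 699--729; arXiv:math/0404521.

\bibitem{MS1} S. D. Miller and W. Schmid, Automorphic distributions, $L$-functions, and Voronoi summation for $GL(3)$, Ann. of Math. 164 (2006), 423--488.

\bibitem{MS2} S. D. Miller and W. Schmid, A general Voronoi summation formula for $GL(n,\mathbb Z)$, in Geometry and Analysis, No. 2, Int. Press, 2011, 173--224.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge Univ. Press, 2010.

\bibitem{Qi} Z. Qi, Theory of fundamental Bessel functions of high rank, Mem. Amer. Math. Soc. 267 (2020), no. 1303; arXiv:1612.03553. See also arXiv:1408.5652.

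\bibitem{RY} X. Ren and Y. Ye, Resonance and rapid decay of exponential sums of Fourier coefficients of a Maass form for $GL_m(\mathbb Z)$, Sci. China Math. 58 (2015), 2105--2124. Statements and equation numbers are quoted from arXiv:1411.6022.

\end{thebibliography}

\end{document}
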